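\documentclass{amsart}
\usepackage{amssymb, latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hR}{\widehat{\R}}
\newcommand{\hQ}{\widehat{\Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PSL}{\mathrm{PSL}_2(\Z)}
\newcommand{\eps}{\varepsilon}
\newcommand{\rar}{\rightarrow}
\allowdisplaybreaks

\begin{document}

\title[Random Shears and Circle Homeomorphisms]{Random Shears on the Farey Tessellation\\
and Homeomorphisms of the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when independent, identically distributed shears on the edges of the Farey
tessellation are the coordinates of a homeomorphism of the circle. This happens almost surely
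if the random walk with the same step distribution is recurrent. If the walk is transient,
the map almost surely increases only by jumps. No moment condition is required. We also find
the moment threshold for H\"older continuity, and we give a necessary and sufficient condition
for continuity when the shears are integrable and their joint law is invariant under the
modular group.
\end{abstract}

\maketitle

\section{Introduction}

In this paper the circle is the projective line $\hR=\R\cup\{\infty\}$, and
$\hQ=\Q\cup\{\infty\}$ is its set of rational points. Two reduced fractions $p/q$ and $p'/q'$,
where $\infty=1/0$ is allowed, form an {\it edge} of the Farey tessellation if $|pq'-p'q|=1$.
Each edge $\{a,c\}$ belongs to exactly two Farey triangles. We name their remaining vertices $b$ and
$d$ in such a way that $a,b,c,d$ are in cyclic order. If $h:\hQ\rar\hR$ is injective and
preserves cyclic order, the {\it shear} of $h$ on this edge is the real number
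\begin{equation}\label{shear}
s(\{a,c\})=\log\frac{(h(b)-h(a))(h(d)-h(c))}{(h(c)-h(b))(h(d)-h(a))}.
\end{equation}
The identity map has all shears equal to $0$. Conversely, by solving (\ref{shear}) one triangle
at a time we see that every real function $s$ on the edges arises from a unique such map $h$
fixing $0$, $1$ and $\infty$. We call $h$ the {\it developing map} of $s$.

Penner \cite{penner} introduced shears as coordinates on the space of circle homeomorphisms
modulo M\"obius transformations. However, a developing map need not extend continuously to $\hR$.
\v{S}ari\'c \cite{saric} proved that it extends to a homeomorphism if and only if a certain series
diverges along every one of the uncountably many infinite chains of adjacent edges. He also
characterized the shears of quasisymmetric maps, for which Penner and Sullivan \cite{penner} had
given a sufficient condition. Smoother classes of maps are studied in \cite{sww}.

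We consider the problem of deciding whether random coordinates describe a homeomorphism. Suppose
that the shears are independent and have a common distribution $\mu$. For the edges ending at
$\infty$, formula (\ref{shear}) reads
\begin{equation}\label{fan}
s(\{m,\infty\})=\log\frac{h(m+1)-h(m)}{h(m)-h(m-1)},\quad m\in\Z.
\end{equation}
If $\mu$ is not concentrated at $0$, this sequence has arbitrarily long runs of terms which have one sign
and are bounded away from $0$. Hence $h$ is almost surely not quasisymmetric. The general condition
of \cite{saric} does not give an immediate answer either, since there are always exceptional
chains along which the shears disobey the law of large numbers. To our knowledge the problem has not
been decided for any nondegenerate centered distribution, including the Gaussian. Our main
result decides it for every distribution.

Recall that the random walk $S_n$ with step distribution $\mu$ is either {\it recurrent}, so that
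$\liminf|S_n|=0$ almost surely, or {\it transient}, so that $|S_n|\rar\infty$ almost surely. We apply
the same two words to $\mu$.

\begin{theorem}\label{main}
Let the shears be independent with common distribution $\mu$, and let $h$ be their developing map.
\begin{itemize}
\item[(i)] If $\mu$ is recurrent, then almost surely $h$ extends to a homeomorphism of $\hR$.
\item[(ii)] If $\mu$ is transient, then almost surely the closure of $h(\hQ)$ has Lebesgue measure
zero. In particular, $h$ has no continuous extension to any arc.
\end{itemize}
\end{theorem}

\noindent The classical recurrence criteria (see \cite{durrett} or \cite{feller}) make this
explicit. If $\mu$ has a finite mean, we obtain a homeomorphism exactly when the mean is $0$.
If $\mu$ is symmetric and stable of index $\alpha$, we obtain one exactly when $\alpha\ge1$.
For symmetric $\mu$ it follows from (\ref{fan}) and its analogues at the other vertices that $h$
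has no jump at a rational point. Thus for $\alpha<1$ the map increases only by jumps, and they
all occur at irrational points.

Next we describe the regularity of $h$. The transformation $x\mapsto1/(1-x)$ preserves the
tessellation and permutes the three arcs determined by $0,1,\infty$. Here and in the proofs it
is therefore enough to consider the arc $[0,1]$.

\begin{theorem}\label{singular}
If $\mu$ is recurrent and is not concentrated at $0$, then almost surely $h'(x)=0$ for almost
all $x$ in $[0,1]$.
\end{theorem}

\begin{theorem}\label{holder}
Let $\theta$ be the supremum of the numbers $r\ge0$ such that $\int|t|^r\,d\mu(t)$ is finite.
\begin{itemize}
\item[(i)] If $\theta>2$ and $\mu$ has mean $0$, then there exists $\kappa=\kappa(\mu)>0$ such
that almost surely $h$ is H\"older continuous of order $\kappa$ on $[0,1]$.
\item[(ii)] If $0<\theta\le2$ and $\mu$ is symmetric, then almost surely $h$ is not H\"older
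continuous of any positive order on $[0,1]$.
\end{itemize}
\end{theorem}

\noindent In particular, a finite variance is not enough for H\"older continuity.

In Section 5 we remove the hypothesis of independence. Assume only that the joint law of the shears is
invariant under $\PSL$, and that each shear is integrable. Then the sequence (\ref{fan}) is
stationary, and by the ergodic theorem the limit
\begin{equation}\label{mean}
M=\lim_{n\rar\infty}\frac1n\sum_{m=1}^n s(\{m,\infty\})
\end{equation}
exists almost surely.

\begin{theorem}\label{invariant}
Let the shears be integrable random variables whose joint law is invariant under $\PSL$. Then $h$
almost surely extends to a homeomorphism of $\hR$ if and only if $M=0$ almost surely.
\end{theorem}

\noindent For shears that are periodic under a subgroup of finite index, this reduces to the
familiar fact that a surface glued from finitely many ideal triangles is complete if and only if
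the shears sum to zero around each cusp.

Random homeomorphisms defined by repeated subdivision of intervals go back to Dubins and Freedman
\cite{df} and to Graf, Mauldin and Williams \cite{gmw}. In those constructions the ratios of
subdivision are independent, whereas here each ratio depends on all the preceding ones. A different
random ideal triangulation was constructed by Curien and Werner \cite{cw}. We use two known
devices. The first is to follow the intervals containing a uniformly chosen point, as is done for
multiplicative cascades \cite{kp} and fragmentations \cite{bertoin}. The second, in Section 5, is
Thurston's horocyclic foliation \cite{thurston}.

\section{A Recursion on Farey Intervals}

A {\it Farey interval} is an interval $I=[a,c]\subseteq[0,1]$ whose endpoints form an edge. We
write $|I|$ for its length, $s(I)$ for the shear on that edge, and
$$\ell(I)=h(c)-h(a).$$
The mediant of the endpoints divides $I$ into two Farey intervals, its left {\it child} $I_L$ and
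its right child $I_R$. Every Farey interval is obtained from $[0,1]$ by a finite number of such
divisions, and this number is its {\it generation}. The Farey intervals that properly contain $I$ are
its {\it ancestors}. We define
$$X(I)=\log\frac{\ell(I_L)}{\ell(I_R)}\quad\text{and}\quad Y(I)=X(I)-s(I).$$

\begin{lemma}\label{recursion}
We have $Y([0,1])=0$, and for each Farey interval $I$ we have
\begin{equation}\label{rec}
Y(I_L)=\log\bigl(1+e^{X(I)}\bigr)\quad\text{and}\quad Y(I_R)=-\log\bigl(1+e^{-X(I)}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Apply (\ref{shear}) to a Farey interval $[a,c]$. Then $b$ is the mediant, and so
$$Y([a,c])=\log\frac{h(d)-h(a)}{h(d)-h(c)}.$$
For $[0,1]$ we have $d=\infty$, and the quotient is $1$. If $[a,c]=I_L$ then $I=[a,d]$, and the
quotient is $\ell(I)/\ell(I_R)$. If $[a,c]=I_R$ then $I=[d,c]$, and the quotient is
$\ell(I_L)/\ell(I)$.
\end{proof}

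It follows that $Y(I)$ and $\ell(I)$ depend only on the shears of the ancestors of $I$.

If $X(I)\ge0$ we set $\sigma(I)=1$, $I^+=I_L$ and $I^-=I_R$. Otherwise we set $\sigma(I)=-1$,
$I^+=I_R$ and $I^-=I_L$. We call $I^+$ the {\it major} child and $I^-$ the {\it minor} child. Write
$$\delta(I)=\log\bigl(1+e^{-|X(I)|}\bigr),$$
so that $0<\delta(I)\le\log2$. Lemma \ref{recursion} then gives
\begin{align}
\ell(I^+)&=e^{-\delta(I)}\ell(I), & Y(I^+)&=X(I)+\sigma(I)\delta(I),\label{major}\\
\ell(I^-)&=e^{-|X(I)|-\delta(I)}\ell(I), & Y(I^-)&=-\sigma(I)\delta(I).\label{minor}
\end{align}

By a {\it chain} we mean a sequence $I_0=[0,1],I_1,I_2,\dots$ in which each interval is a child of the
one before. We say that the chain is {\it thick} if $\lim\ell(I_n)>0$. As $|I_n|\le1/(n+1)$, each
chain shrinks to a point. One chain shrinks to each irrational point, and one chain shrinks to each
rational point from each available side. The number $\lim\ell(I_n)$ is the corresponding jump of the
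strictly increasing function $h$. Hence $h$ extends to a homeomorphism of $[0,1]$ if and only if no
chain is thick.

\begin{lemma}\label{thick}
Let $I_0,I_1,\dots$ be a thick chain. Then $I_{n+1}=I_n^+$ for all large $n$, the series
$\sum\delta(I_n)$ converges, and
$$\lim_{n\rar\infty}|X(I_n)|=\lim_{n\rar\infty}\bigl|s(I_0)+\dots+s(I_n)\bigr|=\infty.$$
\end{lemma}

\begin{proof}
Since $\ell(I^-)\le\frac12\ell(I)$, the chain passes to a minor child only finitely often. The first
identity in (\ref{major}) now shows that $\sum\delta(I_n)<\infty$, and therefore $|X(I_n)|\rar\infty$.
For large $n$ the second identity gives
$$X(I_{n+1})=X(I_n)+s(I_{n+1})+\sigma(I_n)\delta(I_n).$$
Thus $X(I_n)-(s(I_0)+\dots+s(I_n))$ has a finite limit.
\end{proof}

\section{The Associated Random Walk}

In this section and the next the shears are independent with distribution $\mu$. Let $u$ be
uniformly distributed in $[0,1]$ and independent of the shears. Let $\G_n$ be the $\sigma$-algebra
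generated by $u$ and the shears of the Farey intervals of generation less than $n$.

\begin{lemma}\label{predictable}
Let $I_0,I_1,\dots$ be a random chain such that $I_n$ is $\G_n$-measurable for each $n$. Then
$s(I_0),s(I_1),\dots$ are independent with distribution $\mu$.
\end{lemma}

\begin{proof}
The shears of generation $n$ are independent of $\G_n$. Hence the conditional distribution of $s(I_n)$
given $\G_n$ is $\mu$. The variables $s(I_0),\dots,s(I_{n-1})$ are $\G_n$-measurable, and the lemma
follows.
\end{proof}

Almost surely $u$ does not belong to $h(\hQ)$. In that case there is a unique interval $I_n(u)=[a,c]$ of
generation $n$ with $h(a)<u<h(c)$. These intervals form a chain, and $I_n(u)$ is $\G_n$-measurable by
the remark after Lemma \ref{recursion}.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (i)}]
By Lemma \ref{predictable}, the partial sums of the shears along the chain of $u$ form a recurrent
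random walk. By Lemma \ref{thick} this chain is almost surely not thick. Fubini's theorem now shows
that, for almost every choice of the shears, the set of $u$ with a thick chain has measure zero. But
any thick chain $I_0,I_1,\dots$ is the chain of every point in an open interval of length
$\lim\ell(I_n)>0$. So almost surely there is no thick chain.
\end{proof}

For the transient case we use the renewal measure $U=\sum_{n\ge0}\mu^{*n}$. If $\mu$ is transient
then $U([t,t+1])$ is a bounded function of $t$. Moreover it tends to $0$ as $t\rar-\infty$, unless
$\mu$ has a finite negative mean. This is the general renewal theorem \cite[Section XI.9]{feller}.

\begin{lemma}\label{freeze}
Let $\mu$ be transient. There exists $c=c(\mu)>0$ with the following property. Let $I$ be a Farey
interval, condition on the shears of its ancestors, and suppose that $|Y(I)|\le\log2$. Then with
probability at least $c$ some chain through $I$ satisfies $\lim\ell(I_n)\ge c\,\ell(I)$.
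\end{lemma}

\begin{proof}
Replacing $h(x)$ by $1-h(1-x)$ changes the signs of $s$, $X$ and $Y$. We may therefore assume that
$\mu([\eps,\infty))>0$ for some $\eps>0$, and that $\mu$ does not have a finite negative mean. By the
renewal theorem and dominated convergence there exists $K>0$ such that
\begin{equation}\label{green}
\E\sum_{n=0}^\infty e^{-|x+S_n|}=\int_\R e^{-|x+t|}\,dU(t)\le\frac1{2e}\quad\text{for all }x\ge K.
\end{equation}

Choose $m$ with $m\eps\ge K+\log2$. Let $J_0=I$, and let $J_{i+1}$ be the left child of $J_i$. With
probability $\mu([\eps,\infty))^{m+1}$ we have $s(J_i)\ge\eps$ for $0\le i\le m$. On this event
$X(J_0)\ge-\log2$, and (\ref{rec}) gives $X(J_{i+1})\ge X(J_i)+\eps$ for $i<m$. Hence $X(J_m)\ge K$ and
$\ell(J_m)\ge3^{-m}\ell(I)$.

Condition also on these shears and put $x=X(J_m)$. Starting from $J_m$, pass to the major child at
every step. Let $X_n$, $\sigma_n$ and $\delta_n$ be the values of $X$, $\sigma$ and $\delta$ after $n$ steps. By
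(\ref{major}) and the argument of Lemma \ref{predictable},
$$X_n=x+S_n+\sum_{k<n}\sigma_k\delta_k,$$
where $S_n$ is a random walk with step distribution $\mu$ and $S_0=0$. By (\ref{green}), with
probability at least $\frac12$ we have $\sum_n e^{-|x+S_n|}\le e^{-1}$. Suppose this occurs. Whenever
$\sum_{k<n}\delta_k\le1$ we have
$$\delta_n\le e^{-|X_n|}\le e^{1-|x+S_n|}.$$
By induction this holds for all $n$, and $\sum_n\delta_n\le1$. So the limit of $\ell$ along this chain is at
least $e^{-1}3^{-m}\ell(I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (ii)}]
Let $T$ be the event that the chain of $u$ is thick. Let $\HH_n$ be the $\sigma$-algebra generated by $I_n(u)$
and the shears of generation less than $n$. These $\sigma$-algebras increase, and $T$ belongs to the
$\sigma$-algebra generated by their union. Given $\HH_n$, the point $u$ is uniformly distributed between
the images of the endpoints of $I_n(u)$, and it is independent of the remaining shears. If $I_n(u)$ is a
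minor child then $|Y(I_n(u))|\le\log2$ by (\ref{minor}). In that case Lemma \ref{freeze} gives
$$\PP(T\mid\HH_n)\ge c^2.$$
The martingale $\PP(T\mid\HH_n)$ converges almost surely to the indicator of $T$. Therefore $T$ occurs
almost surely on the event that the chain of $u$ contains infinitely many minor children.

For each choice of the shears, only countably many chains contain finitely many minor children. If such
a chain is not thick, it is the chain of at most one point $u$. It follows that $\PP(T)=1$.

Thus almost surely the jumps of $h$ on $[0,1]$ have total length $1$. The open intervals that are jumped
over contain no point of $h(\hQ)$, and the result follows.
\end{proof}

\section{Continued Fractions and Regularity}

We now group together consecutive steps taken to the same side. Let $I$ be a Farey interval. If $I$ is
a left child, or if $I=[0,1]$, let $J_0=I$, let $J_k$ be the left child of $J_{k-1}$, and put
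$\xi_k=s(J_{k-1})$. If $I$ is a right child, let $J_0=I$, let $J_k$ be the right child of $J_{k-1}$, and put
$\xi_k=-s(J_{k-1})$. In both cases we write $I^{(k)}$ for the child of $J_{k-1}$ other than $J_k$. We write
$J_k(I)$ when it is necessary to indicate $I$. Define
\begin{equation}\label{Zdef}
y=|Y(I)|,\qquad S_k=\xi_1+\dots+\xi_k,\qquad Z_k=1+\sum_{j=1}^k e^{-y-S_j},
\end{equation}
and for $k\ge1$ define
\begin{equation}\label{wdef}
w_k=\frac1{Z_{k-1}}-\frac1{Z_k},\qquad y_k=\log\frac{Z_k}{Z_{k-1}}.
\end{equation}
The variables $\xi_k$ are independent of the shears of the ancestors of $I$.

\begin{lemma}\label{fanlemma}
With this notation we have
\begin{align*}
\ell(J_k)&=\ell(I)/Z_k, & |Y(J_k)|&=y+S_k+\log Z_k,\\
\ell(I^{(k)})&=w_k\,\ell(I), & |Y(I^{(k)})|&=y_k.
\end{align*}
\end{lemma}

\begin{proof}
By symmetry we may assume that the intervals $J_k$ are left children, so that $Y(J_k)\ge0$. The first
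two identities are trivial for $k=0$. If they hold for $k-1$, then $X(J_{k-1})=y+S_k+\log Z_{k-1}$, and
therefore
$$1+e^{-X(J_{k-1})}=Z_k/Z_{k-1}.$$
The left side is $\ell(J_{k-1})/\ell(J_k)$. All four identities for $k$ now follow from (\ref{rec}).
\end{proof}

We call $[0,1]$ the {\it cylinder} of order $0$. If $C$ is a cylinder of order $n$, we call
$C^{(1)},C^{(2)},\dots$ cylinders of order $n+1$. Up to their endpoints, the cylinders of order $n$ are the
intervals on which the first $n$ partial quotients of the continued fraction are constant. Every Farey
interval has the form $J_k(C)$ for a cylinder $C$, and so every interval $I^{(k)}$ is a cylinder.

If $q'\le q$ are the denominators of the last two convergents determined by $C$, then the endpoints of
$J_k(C)$ have denominators $q$ and $(k+1)q+q'$. (See \cite[Section 3]{hv} for this correspondence between
Farey intervals and intermediate convergents.) It follows that
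\begin{equation}\label{lengths}
|J_k(C)|\ge\frac{|C|}{k+1}\quad\text{and}\quad\frac{|C|}{(k+1)^2}\le|C^{(k)}|\le\frac{2|C|}{k^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{singular}]
Let $x$ be irrational, and let $C_n$ be the cylinder of order $n$ that contains $x$. The four points used in
(\ref{shear}) to define $s(J_1(C_n))$ are the endpoints of the adjacent intervals $C_n^{(1)}$, $C_n^{(2)}$ and
$J_2(C_n)$. They lie in $C_n$, and by (\ref{lengths}) their mutual distances are at least $|C_n|/9$.
Suppose that $h$ has a finite positive derivative at $x$. Then each difference quotient of $h$ between two of
these points tends to $h'(x)$. As the identity map has zero shears, $s(J_1(C_n))\rar0$.

For fixed $x$ the variables $s(J_1(C_n))$ are independent with distribution $\mu$, and so they tend to $0$
with probability zero. By Fubini's theorem, almost surely the set of $x$ with $0<h'(x)<\infty$ has measure
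zero. Since a monotone function has a finite derivative almost everywhere, this proves the theorem.
\end{proof}

For Theorem \ref{holder} we need two known estimates. Let $0<\eta<1$, and let $S_k$ be a nondegenerate random
walk whose steps have mean $0$ and a finite absolute moment of order $2+\eta$. For $t\ge0$ put
$$\tau_t=\min\{k:S_k<-t\}\quad\text{and}\quad R_t=-t-S_{\tau_t}.$$
Then uniformly for $t\ge0$ and $n\ge1$ we have
\begin{equation}\label{known}
\PP(\tau_t>n)\ll(1+t)n^{-1/2}\quad\text{and}\quad\E R_t^{\eta}\ll1.
\end{equation}
The first estimate is due to Kozlov \cite{kozlov}. The second is Lorden's inequality \cite{lorden} for the
excess over a boundary, applied to the ladder heights. These have a finite moment of order $1+\eta$ (see
\cite{doney}). Implied constants depend only on the step distribution and on $\eta$.

\begin{lemma}\label{contraction}
Let $S_k$ be such a random walk, and put $\gamma=\eta/3$ and $\eps=\eta/12$. There exists $p\ge1$ such that, for all
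$y\ge0$, the quantities in {\rm (\ref{Zdef})} and {\rm (\ref{wdef})} satisfy
\begin{equation}\label{con1}
\E\sum_{k=1}^\infty w_k^p(k+1)^{2\eps}(1+y_k)^\gamma\le\tfrac12(1+y)^\gamma
\end{equation}
and
\begin{equation}\label{con2}
\E\sup_{k\ge0}\,(k+1)^\eps Z_k^{-p}\ll(1+y)^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be uniformly distributed in $(0,1)$ and independent of the walk. Let $a$ be the least $k$ with
$Z_k>1/v$. Given the walk, the probability that $a=k$ is $w_k$. Put $t=y+\log(1/v)$. Then $a\le\tau_t$ and
$S_a\ge-t-R_t$. Therefore
$$y_a\le\log\bigl(1+e^{-y-S_a}\bigr)\le1+\log(1/v)+R_t.$$
We apply (\ref{known}) and average over $v$. Since $\eta/2<\frac12$, we obtain
\begin{equation}\label{moments}
\E(a+1)^{\eta/2}\ll(1+y)^\eta\quad\text{and}\quad\E(1+y_a)^\eta\ll1.
\end{equation}
By H\"older's inequality with three equal exponents, the left side of (\ref{con1}) is
$$\E\bigl\{w_a^{p-1}(a+1)^{2\eps}(1+y_a)^\gamma\bigr\}\ll\bigl\{\E w_a^{3(p-1)}\bigr\}^{1/3}(1+y)^\gamma.$$
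Now $w_a\le1-e^{-y_a}$. So for every $K>0$ the second estimate in (\ref{moments}) gives
$$\E w_a^{3(p-1)}\le(1-e^{-K})^{3(p-1)}+O(K^{-\eta}),$$
uniformly in $y$. We get (\ref{con1}) by choosing first $K$ and then $p$ sufficiently large.

Given the walk, the probability that $a\ge k+1$ is $Z_k^{-1}$. Hence $(k+1)^\eps Z_k^{-p}$ is at most the
conditional expectation of $a^\eps$, for every $k$. By (\ref{moments}) we have $\E a^\eps\ll(1+y)^{2\eps}$, and
(\ref{con2}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}\,{\rm (i)}]
If $\mu$ is concentrated at $0$ then $h$ is the identity. Otherwise choose $0<\eta<1$ with $2+\eta<\theta$. Take $p$
so large that Lemma \ref{contraction} holds both for $\mu$ and for its reflection. Define
$$A_n=\E\sum_C\ell(C)^p|C|^{-\eps}(1+|Y(C)|)^\gamma,$$
where the sum is over the cylinders of order $n$. Then $A_0=1$. Conditioning on the shears of the ancestors of
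$C$, and using Lemma \ref{fanlemma}, (\ref{lengths}) and (\ref{con1}), we get $A_{n+1}\le\frac12A_n$. Every Farey
interval is of the form $J_k(C)$. So in the same way (\ref{con2}) gives
$$\E\sup_I\ell(I)^p|I|^{-\eps}\ll\sum_{n=0}^\infty A_n\le2.$$
Thus almost surely there is a finite number $L$ such that $\ell(I)\le L|I|^{\eps/p}$ for all Farey intervals $I$.

Let $0\le x_1<x_2\le1$, and let $Q$ be the integer part of $(x_2-x_1)^{-1/2}$. The intervals between consecutive Farey
fractions of order $Q$ have lengths between $Q^{-2}$ and $Q^{-1}$. Hence at most two of them are needed to cover $[x_1,x_2]$, and
$$h(x_2)-h(x_1)\le2LQ^{-\eps/p}\le4L(x_2-x_1)^{\eps/(2p)}.\qedhere$$
\end{proof}

For the converse we construct chains along which $X$ repeatedly jumps across the origin without coming near it.
Along such a chain $|I|$ decreases rapidly while $\ell(I)$ hardly changes. The next lemma is used to move $X$ away
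from the origin at the start.

\begin{lemma}\label{offset}
Let $\mu$ be symmetric with $0<\theta\le2$. There exists $c_0=c_0(\mu)$ such that, for all large $x$ and $N=\lfloor x^2\rfloor$,
$$\PP\bigl(S_j\ge0\text{ for all }j\le N,\text{ and }\tfrac3{10}x\le S_N\le\tfrac25x\bigr)\ge x^{-c_0}.$$
\end{lemma}

\begin{proof}
Fix $0<r<\min\{\theta,1\}$, and fix $B>0$ with $\mu((0,B])>0$. Call a step {\it large} if its absolute value exceeds
$B$. As $\mu$ has unbounded support, this has a probability $q$ with $0<q<1$. With probability tending to
$\frac12$, the number of large steps among the first $N$ is even and the number of other steps is at least
$\frac12(1-q)N$. Condition on any set of positions for the large steps that has these two properties.

By symmetry, the sum of the large steps is distributed as $V-V'$, where $V$ and $V'$ are independent copies of the
sum of half of them. We have $\E|V|^r\ll x^2$, and so $|V|\le x^{3/r}$ with probability at least $\frac12$. Dividing this
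range into unit intervals and applying Cauchy's inequality, we find that $\PP(|V-V'|\le1)\gg x^{-3/r}$. By the
central limit theorem, the sum of the other steps lies in $[\frac3{10}x+1,\frac25x-1]$ with probability $\gg1$.
Therefore
$$\PP\bigl(\tfrac3{10}x\le S_N\le\tfrac25x\bigr)\gg x^{-3/r}.$$
Finally, a finite sequence with positive sum has a cyclic rearrangement whose partial sums are all nonnegative.
So the remaining condition reduces the probability by a factor of at most $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}\,{\rm (ii)}]
Fix an integer $m\ge2$ and put $\eps=\min\{\theta/4,1/m\}$. For large $x$ write
$$W=\frac{x}{100m}\quad\text{and}\quad n=\lfloor x^{\theta-2\eps}\rfloor.$$
There are arbitrarily large $x$ such that
\begin{equation}\label{window}
\mu([x,x+W])\ge x^{-\theta-\eps},
\end{equation}
since otherwise $\mu$ would have a finite moment of order $\theta+\eps/2$. We consider only such $x$. Let $r=\theta-\eps$.
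As $\mu$ is symmetric and $r<2$, we have
$$\E|S_n|^r\le\E\Bigl(\sum_{j\le n}\xi_j^2\Bigr)^{r/2}\le n\,\E|\xi_1|^r.$$
Since $n/W^r\rar0$, L\'evy's maximal inequality shows that for large $x$,
\begin{equation}\label{quiet}
\PP\bigl(\max_{j\le n}|S_j|\le W\bigr)\ge\tfrac12.
\end{equation}

Let $I$ be a Farey interval for which $y=|Y(I)|$ lies in $[x/8,7x/8]$. Say that a {\it crossing} occurs at $j$ if
$$n/2<j\le n,\qquad |S_i|\le W\text{ for all }i<j,\qquad -x-W\le\xi_j\le-x.$$
These events are disjoint for distinct $j$. By (\ref{window}) and (\ref{quiet}), a crossing occurs with probability at
least $\frac14nx^{-\theta-\eps}\ge x^{-4\eps}$. If it occurs at $j$, then $Z_{j-1}\le1+ne^{W-y}$, and $-y-S_j$ lies between
$x-y-W$ and $x-y+2W$. So for large $x$ Lemma \ref{fanlemma} gives
\begin{equation}\label{cross}
\ell(I^{(j)})\ge\tfrac12\ell(I)\quad\text{and}\quad\bigl||Y(I^{(j)})|-(x-y)\bigr|\le3W.
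\end{equation}
If $I$ is a cylinder, then (\ref{lengths}) also gives $|I^{(j)}|\le8n^{-2}|I|\le x^{-\theta/2}|I|$.

Now start from any Farey interval $I$ with $|Y(I)|\le x/20$. If the event of Lemma \ref{offset} occurs, then
$Z_N\le N+1$. Hence $\ell(J_N)\ge\ell(I)/(N+1)$, and $|Y(J_N)|$ lies in $[x/4,x/2]$. From $J_N$ we ask for $m$ crossings in
succession, each starting from the interval produced by the one before. By (\ref{cross}), the distance from $|Y|$ to
$x/2$ remains at most $x/4+3mW<3x/8$. Each stage is determined by shears not used at earlier stages, and each crossing after
the first starts from a cylinder. We conclude that, with conditional probability at least $x^{-c_0-4}$, the interval
$I$ contains a Farey interval $I^*$ such that
\begin{equation}\label{success}
\ell(I^*)\ge2^{-m-1}x^{-2}\ell(I)\quad\text{and}\quad|I^*|\le x^{-\theta(m-1)/2}.
\end{equation}

It remains to find many starting intervals. Choose $B$ such that $\rho=\mu([-B,B])>\frac34$. Call a Farey interval
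{\it good} if all its ancestors have shears in $[-B,B]$. By (\ref{major}) and (\ref{minor}), passing from $I$ to either
child increases the quantity $|Y|-\log\ell$ by at most $|s(I)|+2\log2$. So a good interval of generation $g$ satisfies
\begin{equation}\label{good}
|Y(I)|-\log\ell(I)\le(B+2)g.
\end{equation}
The good intervals form a Galton--Watson tree, in which each member has two children with probability $\rho$ and none
otherwise. Almost surely on the event that this tree is infinite, it has at least $(3/2)^g$ members of generation $g$ for all
large $g$.

Let $g$ be the least integer with $(3/2)^g\ge x^{c_0+5}$. Then $g=O(\log x)$, and by (\ref{good}) the good intervals of
generation $g$ may serve as starting intervals. Given the shears of earlier generations, the trials made in these intervals are
independent. If there are at least $(3/2)^g$ trials, then all of them fail with probability at most $e^{-x}$. Let $x$ tend to
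infinity rapidly through values satisfying (\ref{window}). By the Borel--Cantelli lemma, (\ref{success}) and (\ref{good}),
almost surely on the event that the tree is infinite we obtain, for arbitrarily large $x$, a Farey interval $I^*$ with
$$\ell(I^*)\ge x^{-c_1}\quad\text{and}\quad|I^*|\le x^{-\theta(m-1)/2}.$$
Here $c_1$ depends on $\mu$ and $B$, but not on $m$. As $m$ is arbitrary, almost surely on this event $h$ is not H\"older
continuous of any order. The probability that the tree is infinite tends to $1$ as $B\rar\infty$, and this completes the proof.
\end{proof}

\section{Shears with an Invariant Law}

Let $\Omega$ be the space of real functions on the edges. Let $\PP$ be a probability measure on $\Omega$ that is invariant under
$\PSL$ and makes each shear integrable. Lemma \ref{predictable} is no longer available. In its place we use a measure preserving
transformation, obtained by omitting the term $\sigma(I)\delta(I)$ from (\ref{major}). Geometrically, this transformation follows a leaf of the
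horocyclic foliation across one triangle.

For each Farey interval $I$ there is a unique element $\gamma_I$ of $\PSL$ that maps $[0,1]$ onto $I$. It respects the division into
left and right children. For $s$ in $\Omega$ write $s^I=s\circ\gamma_I$. For $(s,z)$ in $\Omega\times\R$ put $z'=z+s([0,1])$, and define
$$\Theta(s,z)=\begin{cases}\bigl(s^{[0,1/2]},z'\bigr)&\text{if $z'\ge0$},\\ \bigl(s^{[1/2,1]},z'\bigr)&\text{if $z'<0$}.\end{cases}$$
Let $z_n$ denote the second coordinate of $\Theta^n(s,z)$. The orbit of $(s,z)$ determines a chain $I_0,I_1,\dots$ such that
$z_{n+1}=z_n+s(I_n)$, and $I_{n+1}$ is the left child of $I_n$ exactly when $z_{n+1}\ge0$. Write $\nu$ for the product of $\PP$ and
Lebesgue measure.

\begin{lemma}\label{escape}
The map $\Theta$ is invertible and preserves $\nu$. If the limit $M$ in {\rm (\ref{mean})} is $0$ almost surely, then the set
$$D=\{(s,z):|z_n|\rar\infty\}$$
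satisfies $\nu(D)=0$.
\end{lemma}

\begin{proof}
The map $\Theta$ is the translation $(s,z)\mapsto(s,z')$, followed by the action of one element of $\PSL$ on
$\Omega\times[0,\infty)$ and of another on $\Omega\times(-\infty,0)$. Each of these operations is invertible and preserves $\nu$.

Let $A$ be the set of points such that exactly one of $z_0$ and $z_1$ is negative. Then $\nu(A)=\E|s([0,1])|$ is finite. For each positive
integer $K$ put
$$V_K=\{(s,z):|z_0|\le K\text{ and }|z_n|>K\text{ for all }n\ge1\}.$$
The sets $\Theta^nV_K$ are pairwise disjoint. Therefore
$$\sum_{n=0}^\infty\nu(V_K\cap\Theta^{-n}A)=\sum_{n=0}^\infty\nu(\Theta^nV_K\cap A)\le\nu(A)<\infty,$$
and almost every point of $V_K$ visits $A$ only finitely often. Every point of $D$ has an iterate in some $V_K$. So for almost every point
of $D$ we have either $z_n\rar+\infty$ or $z_n\rar-\infty$.

For such a point the chain eventually turns always to the same side. Its intervals then correspond to consecutive edges ending at one
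rational point, and the partial sums of their shears tend to $+\infty$ or to $-\infty$. But the shears of the edges ending at a given
point of $\hQ$ form a stationary sequence with the same law as (\ref{fan}). Its averages in both directions tend to $0$ by hypothesis.
Kesten \cite{kesten} proved that if $T_n$ are the partial sums of a stationary sequence, then $\liminf T_n/n>0$ almost surely on the event
that $T_n\rar+\infty$. Hence almost surely the behavior just described occurs at no point of $\hQ$. This shows that $\nu(D)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{invariant}]
The forward and backward averages of the sequence (\ref{fan}) have the same limit $M$ almost surely. If $M<0$, then (\ref{fan}) shows that
$h(m)$ is bounded as $m\rar+\infty$. If $M>0$, then $h(m)$ is bounded as $m\rar-\infty$. In either case $h$ is discontinuous at $\infty$. So
the condition is necessary.

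Now assume that $M=0$ almost surely. By Lemma \ref{escape}, Fubini's theorem and invariance, almost every $s$ has the following
property: for every Farey interval $I$, the set of $z$ such that $(s^I,z)\in D$ has measure zero. Suppose that such an $s$ has a thick chain
$I_0,I_1,\dots$. By Lemma \ref{thick} there exists $N$ such that
$$\sum_{n\ge N}\delta(I_n)\le1,\quad\text{and}\quad I_{n+1}=I_n^+\ \text{ and }\ |X(I_n)|>2\ \text{ for all }n\ge N.$$
Let $|z-Y(I_N)|\le1$, and consider the orbit of $(s^{I_N},z)$. Using (\ref{major}) and induction on $j$, we find that
$$\bigl|z_{j+1}-X(I_{N+j})\bigr|\le1+\sum_{n=N}^{N+j-1}\delta(I_n)\le2.$$
Indeed, at each step this inequality shows that $z_{j+1}$ and $X(I_{N+j})$ have the same sign, so the orbit continues to follow the given
chain. As $|X(I_n)|\rar\infty$, the point $(s^{I_N},z)$ belongs to $D$ for all $z$ in an interval of length $2$. This contradiction shows that
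almost surely there is no thick chain.
\end{proof}

Finally we apply this result to Penner's lambda lengths \cite{penner}. A positive function $\lambda$ on the edges determines shears, in the notation of
(\ref{shear}), by
$$s(\{a,c\})=\log\frac{\lambda(\{a,b\})\,\lambda(\{c,d\})}{\lambda(\{b,c\})\,\lambda(\{d,a\})}.$$
The theorem of Penner and Sullivan states that the developing map is quasisymmetric if $\log\lambda$ is bounded. For random lambda lengths with an
invariant law, continuity requires only integrability.

\begin{corollary}
Let $\lambda$ be a random positive function on the edges whose law is invariant under $\PSL$, and assume that the value of $\log\lambda$ on an edge is
integrable. Then almost surely the developing map extends to a homeomorphism of $\hR$.
\end{corollary}

\begin{proof}
The shears are integrable and have an invariant law. Moreover $s(\{m,\infty\})=t_m-t_{m-1}$, where
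$$t_m=\log\frac{\lambda(\{m,m+1\})}{\lambda(\{m,\infty\})\,\lambda(\{m+1,\infty\})}.$$
The sequence $t_m$ is stationary and integrable, and so $t_m/m\rar0$ almost surely. Hence $M=0$, and Theorem \ref{invariant} applies.
\end{proof}

\end{document}
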